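# Equivalence Testing and Parameter Minimization for Clifford Circuits with Repeated Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study quantum circuits built from Clifford gates and phase gates with symbolic angles, where one parameter may occur on several gates. The *multiplicity* of a circuit is the largest number of gates that share a parameter. For multiplicity one, equivalence testing and parameter minimization are known to be tractable. We show that both problems are intractable once parameters may repeat, and that the complexity of equivalence testing changes twice as the multiplicity grows:

1. For multiplicity at most two, equivalence can be decided in deterministic polynomial time.

2. For multiplicity four, it is coNP-complete.

3. For multiplicity six or more, and for unbounded multiplicity, it is $\mathrm{C_=P}$-complete. It remains so for ancilla-free circuits with a single parameter.

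4. For ancilla-free circuits of multiplicity four with $m$ parameters, it is NP-hard to approximate the minimum number of parameters within a factor $m^{1-\epsilon}$, even if arbitrary reparametrizations are allowed.

None of the hardness results uses measurement, post-selection or a fixed non-Clifford gate.

## 1 Introduction

Variational quantum algorithms run one circuit many times with different rotation angles. Such a circuit is therefore compiled with its angles kept symbolic. This raises two problems. The first is to decide whether the compiled circuit agrees with the original for all values of the parameters. The second is to find a circuit for the same family of operations with as few parameters as possible.

If fixed non-Clifford gates are allowed, both problems are hard for reasons unrelated to the parameters. Tanaka [1] showed that exact non-identity checking over a universal gate set is NQP-complete, and van de Wetering and Amy [2] proved hardness for several circuit optimization tasks. The natural model is thus the one in which every fixed gate is Clifford.

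For this model, van de Wetering, Yeung, Laakkonen and Kissinger [3] gave an efficient algorithm that minimizes the number of parameters under a natural class of affine reparametrizations. They also showed that the Clifford rules of the ZX-calculus prove all equalities between such circuits. Vandaele, Perdrix and Vuillot [4] proved a related optimality theorem for rotation merging. Both papers require each parameter to occur on at most one gate. This excludes, for example, the quantum approximate optimization algorithm [5], where a whole layer shares an angle.

The case of repeated parameters was left open. To our knowledge, the only earlier evidence of hardness, given in [3], relies on post-selection. Practical equivalence checkers for parametrized circuits exist [6, 7], but they have no polynomial bound on their running time. Hardness does not follow by setting the angles to $\pi/4$ and appealing to [1], because two circuits that agree at $\pi/4$ usually disagree elsewhere. A reduction has to produce identities that hold for *every* angle.

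### 1.1 Results

We consider circuits over $H$, $S$, CNOT and the phase gates $Z[\theta_j]=\mathrm{diag}(1,e^{i\theta_j})$. Some qubits may be ancillas that start in $|0\rangle$. Two circuits are *equal* if they compute the same linear map for every $\theta$. They are *equivalent* if these maps agree up to a global phase, which may depend on $\theta$. Let $\mathrm{EQUAL}_r$ and $\mathrm{EQUIV}_r$ be the corresponding decision problems for two circuits, each of multiplicity at most $r$. We allow $r=\infty$.

Our first result extends the tractable range beyond multiplicity one.

**Theorem 1.** *$\mathrm{EQUAL}_2$ and $\mathrm{EQUIV}_2$ can be decided in deterministic polynomial time.*

For slightly larger multiplicity the problem is hard, although inequivalence still has short certificates.

**Theorem 2.** *$\mathrm{EQUIV}_4$, $\mathrm{EQUAL}_4$ and $\mathrm{EQUAL}_5$ are coNP-complete. Hardness holds for ancilla-free circuits.*

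In particular, unless NP = coNP, no sound and efficiently checkable rewriting system proves all equivalences of multiplicity four by derivations of polynomial size. From multiplicity six onwards, the problem is complete for the class $\mathrm{C_=P}$, which equals coNQP [8].

**Theorem 3.** *For $6\le r\le\infty$, $\mathrm{EQUAL}_r$ and $\mathrm{EQUIV}_r$ are $\mathrm{C_=P}$-complete. Hardness also holds for ancilla-free circuits of multiplicity 12, and for ancilla-free circuits with one parameter and unbounded multiplicity.*

By a theorem of Toda and Ogiwara [9], these problems lie outside the polynomial hierarchy unless it collapses.

We turn to minimization. Let $\mathrm{par}(C)$ be the least number of parameters of a circuit $D$ such that every $C(\theta)$ equals some $D(\eta)$ up to a phase. Nothing is assumed about how $\eta$ depends on $\theta$.

**Theorem 4.** *Let $0<\epsilon<1$. Given an ancilla-free circuit $C$ of multiplicity four with $m$ parameters, it is NP-hard to distinguish the following cases:*

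1. *an equivalent circuit can be obtained by deleting all but at most $m^\epsilon$ phase gates of $C$;*
2. *$\mathrm{par}(C)\ge m/2$.*

*For ancilla-free circuits of unrestricted multiplicity, deciding whether $\mathrm{par}(C)=0$ is $\mathrm{C_=P}$-complete.*

The first case uses only gate deletion, while the second rules out every reparametrization. Hence the theorem also applies to affine reparametrizations, and to minimizing the number of phase gates.

Some particular multiplicities remain unclassified. For $r=3$ we prove membership in coNP, but neither tractability nor hardness. For $\mathrm{EQUIV}_5$ we prove only coNP-hardness and membership in $\mathrm{C_=P}$. We do not know whether the constant 12 in Theorem 3, or the constant four in Theorem 4, is optimal.

### 1.2 Techniques

The amplitudes of a circuit of multiplicity $r$ are polynomials of individual degree at most $r$ in the variables $u_j=e^{i\theta_j}$. Stabilizer simulation evaluates them whenever each $u_j$ is one of the six points $0,\infty,\pm1,\pm i$. This yields certificates of inequality up to degree five.

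For Theorem 1 we replace the two gates of each parameter by two recording qubits, and expand these in the Bell basis. The circuit is then described by a stabilizer state, restricted to the labels that contain no singlet. Using the time order of the gates, we show that the relevant labels are generated by translations, each guarded by one linear condition. We propagate polynomial conditions backwards through these steps, as Müller-Olm and Seidl [10] do for program invariants. A finite difference lowers the degree by one and a guard raises it by one, so the degree stays bounded.

For the lower bounds we pass an operator along a chain of anticommuting Pauli operators, using the standard rotation rule for free fermions [11]. Each clause of a formula controls one link. The operator reaches the end of the chain only on a satisfying assignment, and on all other assignments we obtain an identity valid for every angle. This gadget removes the need for post-selection. We combine it with a six-gate gadget that checks a NAND gate.

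Section 2 fixes notation. Section 3 treats global phases and proves the coNP and $\mathrm{C_=P}$ upper bounds. Section 4 proves Theorem 1. Section 5 constructs the two gadgets, and Section 6 derives the hardness results from them.

## 2 Preliminaries

**Definition 1.** *A circuit with parameters $\theta_1,\ldots,\theta_m$ is a sequence of gates $H$, $S$, CNOT and $Z[\theta_j]$ on $n$ qubits, of which $a$ are ancillas initialized to $|0\rangle$. All $n$ qubits are outputs, so the circuit computes an isometry $C(\theta):\mathbb C^{2^{n-a}}\to\mathbb C^{2^n}$. It is ancilla-free if $a=0$, and a state preparation if $a=n$.*

Circuits that are compared have the same numbers of inputs and outputs and the same parameter list. A parameter need not occur in both. We put $u_j=e^{i\theta_j}$ and also write $C(u)$, a matrix of polynomials in $u$. Its degree in $u_j$ is at most the number of gates carrying $\theta_j$.

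Suppose we feed each input of a circuit with one half of a fresh Bell pair. The result is a state preparation whose output is a fixed multiple of $\sum_x|x\rangle\otimes C|x\rangle$. This preserves multiplicity, equality and equivalence. In Sections 3 and 4 we therefore consider only state preparations, and write $C(u)_y$ for the amplitude of $|y\rangle$.

A *Pauli operator* is an element of $\pm\{I,X,Y,Z\}^{\otimes n}$. For a Pauli operator $P\neq\pm I$, let $R_P(\theta)=\exp(-i\theta P/2)$. Then $R_P(\theta)^\dagger=R_{-P}(\theta)$, and for every Pauli operator $Q$,

$$R_P(\theta)\,Q\,R_P(\theta)^\dagger=\begin{cases}Q&\text{if }PQ=QP,\\ \cos\theta\cdot Q+\sin\theta\cdot(-iPQ)&\text{if }PQ=-QP.\end{cases}\tag{1}$$

Conjugating one gate $Z[\theta]$ by an efficiently computable Clifford circuit gives $e^{i\theta/2}R_P(\theta)$. In the reductions we accordingly count $R_P(\theta)$ as one phase gate. The two circuits of each pair that we construct use every parameter equally often, so the omitted factors $e^{i\theta/2}$ do not affect equality.

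A function is in GapP if it is an exponential sum of polynomial-time computable terms from $\{-1,0,1\}$. The class $\mathrm{C_=P}$ consists of the zero sets of GapP functions [12]. For a Boolean circuit $B$, let $\mathrm{gap}(B)=\sum_x(-1)^{B(x)}$. Deciding whether $\mathrm{gap}(B)=0$ is the standard $\mathrm{C_=P}$-complete problem.

### 2.1 Stabilizer Vectors and Polynomials on Grids

We use the normal form of Dehaene and De Moor, together with phase-sensitive stabilizer simulation.

**Lemma 1** ([13, 14]). *Let $M$ be a sequence of gates $H$, $S$, CNOT and one-qubit projections $|0\rangle\langle0|$, $|1\rangle\langle1|$. In deterministic polynomial time one can decide whether $M|0^n\rangle=0$. If it is nonzero, one can compute an affine subspace $A\subseteq\mathbb F_2^n$, an affine function $l$ and a quadratic function $Q$ from $\mathbb F_2^n$ to $\mathbb F_2$, and a number $\kappa=2^{-h/2}e^{i\pi k/4}$ with $h,k\in\mathbb Z$, such that*

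$$\langle v|M|0^n\rangle=\begin{cases}\kappa\, i^{\,l(v)}(-1)^{Q(v)}&\text{if }v\in A,\\0&\text{otherwise.}\end{cases}\tag{2}$$

In the exponent of $i$, the value $l(v)$ is read as the integer 0 or 1. All our numerical computations are exact computations in $\mathbb Q(e^{i\pi/4})$.

**Lemma 2** (Lemma 2.1 in [15]). *If a polynomial has degree less than $|S_j|$ in its $j$th variable for every $j$, and vanishes on $S_1\times\cdots\times S_m$, then it is zero.*

Let $\Omega=\{0,1,i,-1,-i\}$. For $\zeta\in\Omega$, the matrix $\mathrm{diag}(1,\zeta)$ is a projection or a power of $S$. By Lemma 1, we can therefore compute $C(\zeta)_y$ in polynomial time for every $\zeta\in\Omega^m$.

## 3 Global Phases and Upper Bounds

We first show that the phase relating two equivalent circuits is a monomial. For $c\in\mathbb Z^m$, write $u^c=\prod_ju_j^{c_j}$.

**Lemma 3.** *Given $C_1,C_2$ of multiplicity at most four, one can in polynomial time either conclude that they are inequivalent, or compute $\lambda\ne0$ and $c\in\mathbb Z^m$ such that they are equivalent if and only if*

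$$C_1(u)=\lambda u^c\,C_2(u).\tag{3}$$

*Proof.* Both outputs are unit vectors when all $|u_j|=1$, so any identity of the form (3) implies equivalence.

Conversely, suppose $C_1(\theta)=\mu(\theta)C_2(\theta)$ with $|\mu|=1$. Then $\mu=C_2^\dagger C_1$. Since $\bar u_j=u_j^{-1}$, both $\mu$ and $\bar\mu$ are Laurent polynomials in $u$, and their product is 1. The units of the Laurent polynomial ring are the nonzero multiples of monomials. Hence (3) holds for some $\lambda$ and $c$.

To find the only candidates, use Lemma 1 to choose $y$ with $C_2(1,\ldots,1)_y\neq0$. Comparing the $y$th amplitudes at $(1,\ldots,1)$ determines $\lambda$. For each $j$, set all variables other than $u_j$ to 1. The two $y$th amplitudes become univariate polynomials $g_1$ and $g_2\ne0$ of degree at most four, which we obtain by interpolation on $\Omega$. If $\lambda=0$, or if $g_1=\lambda u_j^{c_j}g_2$ holds for no integer $c_j$, the circuits are inequivalent. Otherwise $c_j$ is unique. □

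Equality is the case $\lambda=1$, $c=0$ of (3). The next lemma shows that a nonzero $c_j$ reduces the number of test points needed for $u_j$.

**Lemma 4.** *Let $C_1,C_2$ have multiplicity at most $r$, let $\lambda\neq0$, and let $J=\{j:c_j\ne0\}$. Put $I_j=[0,r]\cap[c_j,c_j+r]$. Then (3) holds if and only if the following conditions are satisfied:*

1. *For each $j\in J$, all exponents of $u_j$ in $C_1$ lie in $I_j$, and all exponents of $u_j$ in $C_2$ lie in $I_j-c_j$.*
2. *Whenever $r$th roots of unity are substituted for the $u_j$ with $j\in J$, equation (3) holds identically in the other variables.*

*Proof.* Both conditions clearly follow from (3). Assume Condition 1. For $j\in J$, the exponents of $u_j$ in $C_1-\lambda u^cC_2$ lie in $I_j$, which contains at most $r$ consecutive integers. After division by a monomial, this difference is therefore a polynomial of degree less than $r$ in each such $u_j$. By Condition 2 and Lemma 2, it is zero. □

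**Proposition 1.** *$\mathrm{EQUIV}_4$ and $\mathrm{EQUAL}_5$ are in coNP.*

*Proof.* For $\mathrm{EQUIV}_4$, apply Lemma 3 and then Lemma 4 with $r=4$.

Suppose Condition 1 fails. Then some amplitude of one circuit has a nonzero coefficient at a forbidden power $u_j^e$. This coefficient is a polynomial of individual degree at most four in the other variables, so it is nonzero at a point of $\Omega^{m-1}$. Given that point, we verify this by five evaluations and interpolation in $u_j$.

Suppose Condition 2 fails. By Lemma 2, some coordinate of (3) fails at a point $\zeta\in\Omega^m$ with $\zeta_j\ne0$ for all $j\in J$. This is verified directly.

For $\mathrm{EQUAL}_5$, consider six linear functionals on univariate polynomials of degree at most five: evaluation at the five points of $\Omega$, and extraction of the coefficient of $u^5$. They form a basis of the dual space. Hence two amplitudes differ if and only if some tensor product of these functionals separates them.

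Such a product can be evaluated by Lemma 1. If $\theta_j$ occurs five times, extracting the coefficient of $u_j^5$ replaces each of its gates by $|1\rangle\langle1|$. If it occurs fewer times, the result is zero. □

**Proposition 2.** *$\mathrm{EQUAL}_\infty$ and $\mathrm{EQUIV}_\infty$ are in $\mathrm{C_=P}$.*

*Proof.* Let $t(\theta)=C_2(\theta)^\dagger C_1(\theta)$, and let $\mathbb E$ denote the mean over $\theta\in[0,2\pi]^m$. The function $t$ is continuous and $|t|\le1$. So the circuits are equivalent if and only if $\mathbb E|t|^2=1$, and they are equal if and only if $\mathbb E\,\mathrm{Re}\,t=1$.

Let $h$ be the total number of Hadamard gates in the two circuits. Expanding in the computational basis gives

$$2^{h/2}\,t=\sum_\pi i^{q(\pi)}u^{e(\pi)}.$$

Here $\pi$ ranges over pairs of computation paths, one in each circuit, with a common endpoint. A pair of paths is specified by $h$ bits, from which its endpoints, $q(\pi)\in\mathbb Z_4$ and $e(\pi)\in\mathbb Z^m$ are computable in polynomial time. Thus

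$$2^h\,\mathbb E|t|^2=\sum_{e(\pi)=e(\pi')}\mathrm{Re}\,i^{q(\pi)-q(\pi')},\qquad 2^{h/2}\,\mathbb E\,\mathrm{Re}\,t=\sum_{e(\pi)=0}\mathrm{Re}\,i^{q(\pi)}.$$

Both sums are GapP functions. Equivalence asks whether the first equals $2^h$. Equality asks whether the second equals $2^{h/2}$, which is impossible for odd $h$. □

## 4 An Algorithm for Multiplicity Two

Let $C$ be a state preparation of multiplicity at most two. We may assume that every parameter occurs exactly twice, by placing extra phase gates on a new ancilla that stays in $|0\rangle$. When comparing two circuits, we add this ancilla to both.

Replace each phase gate by a CNOT from its qubit to a fresh ancilla, called the *record* of that gate. The resulting Clifford circuit prepares

$$|\phi\rangle=\sum_{z\in\{0,1\}^{2m}}|z\rangle\otimes M_z|0^n\rangle,$$

where $M_z$ is $C$ with its $t$th phase gate replaced by $|z_t\rangle\langle z_t|$. We recover $C(u)$ from $|\phi\rangle$ by applying, for each $j$, the linear map $|z,z'\rangle\mapsto u_j^{z+z'}$ to the two records of $\theta_j$.

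Expand each pair of records in the Bell basis

$$\beta_{ps}=\tfrac1{\sqrt2}\big(|0,p\rangle+(-1)^s|1,1\oplus p\rangle\big),\qquad p,s\in\mathbb F_2.$$

Let $\Phi(v)$ be the resulting coefficient of $|\phi\rangle$ at the label $v=(p,s,y)\in\mathbb F_2^m\times\mathbb F_2^m\times\mathbb F_2^n$. The change of basis is Clifford, so Lemma 1 computes $\Phi$ in the form (2). Let $A$ be its support.

The map $|z,z'\rangle\mapsto u^{z+z'}$ sends $\beta_{ps}$ to $b_{ps}(u)$, where

$$b_{00}=\frac{1+u^2}{\sqrt2},\qquad b_{01}=\frac{1-u^2}{\sqrt2},\qquad b_{10}=\sqrt2\,u,\qquad b_{11}=0.$$

**Definition 2.** *A label $(p,s,y)$ is admissible if $p_js_j=0$ for all $j$. For $J\subseteq[m]$, let $T_J$ be the set of admissible labels in $A$ that satisfy $s_j=0$ for all $j\in J$.*

We have

$$C(u)_y=\sum_{p,s:\ (p,s,y)\text{ admissible}}\Phi(p,s,y)\prod_{j=1}^m b_{p_js_j}(u_j),\tag{4}$$

and the products in this sum are linearly independent.

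### 4.1 The Structure of the Admissible Support

In this subsection, number the parameters in the order in which their second gates occur in $C$.

**Lemma 5.** *For every $j$ one can compute in polynomial time a vector $d_j$ such that:*

1. *$A+d_j=A$;*
2. *the $s$-part of $d_j$ is the $j$th unit vector;*
3. *the coordinates $p_1,\ldots,p_j$ of $d_j$ are zero.*

*Proof.* Let the second gate of $\theta_j$ act on qubit $w$ and have record $\rho$. Immediately after the recording CNOT, the state is fixed by $Z_wZ_\rho$. Let $D$ be the rest of the Clifford circuit. It touches neither $\rho$ nor any earlier record. Hence $|\phi\rangle$ is fixed by the Pauli operator

$$P=Z_\rho\cdot DZ_wD^\dagger,$$

and $DZ_wD^\dagger$ acts trivially on $\rho$ and on all earlier records.

Each later record is used only as the target of a CNOT. So the operator $X$ on that record commutes with $D$, and it also commutes with $Z_w$. It follows that $P$ acts on each later record as $I$ or $X$. By our numbering, every later record belongs to some $\theta_k$ with $k>j$.

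Up to sign, $Z$ on one record of a pair maps $\beta_{ps}$ to $\beta_{p,s+1}$, and $X$ maps it to $\beta_{p+1,s}$. Up to a phase, a Pauli operator on the output qubits translates $y$. Thus $P$ maps each basis vector $v$ to a nonzero multiple of the basis vector $v+d_j$, where $d_j$ satisfies Items 2 and 3. Item 1 follows from $P|\phi\rangle=|\phi\rangle$. □

**Lemma 6.** *Given $J\subseteq[m]$ and a polynomial $f$ over $\mathbb F_2$ of degree at most three, one can decide in polynomial time whether $f$ vanishes on $T_J$.*

*Proof.* Let $T^{(j)}=\{v\in T_J: s_k=0\text{ for all }k>j\}$. Then $T^{(m)}=T_J$, while $T^{(0)}=A\cap\{s=0\}$ is an affine subspace. For $j\in J$ we have $T^{(j)}=T^{(j-1)}$. For $j\notin J$ we claim that

$$T^{(j)}=T^{(j-1)}\cup\{v+d_j: v\in T^{(j-1)},\ p_j(v)=0\}.\tag{5}$$

Indeed, adding $d_j$ preserves $A$, flips $s_j$, and preserves all other $s$-coordinates as well as $p_1,\ldots,p_j$. The coordinates $p_k$ with $k>j$ do not affect admissibility, because $s_k=0$. So adding $d_j$ is a bijection between the points of $T^{(j-1)}$ with $p_j=0$ and the points of $T^{(j)}$ with $s_j=1$. This proves (5).

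Define a linear operator on polynomials by

$$(\Delta_jg)(v)=(1+p_j)\big(g(v+d_j)+g(v)\big).$$

By (5), a polynomial $g$ vanishes on $T^{(j)}$ if and only if both $g$ and $\Delta_jg$ vanish on $T^{(j-1)}$. The top-degree terms cancel in $g(v+d_j)+g(v)$, so $\Delta_j$ does not increase the degree.

Put $W_m=\mathrm{span}\{f\}$. For $j=m,\ldots,1$, put $W_{j-1}=W_j$ if $j\in J$, and $W_{j-1}=W_j+\Delta_jW_j$ otherwise. Then $f$ vanishes on $T_J$ if and only if all of $W_0$ vanishes on $T^{(0)}$.

Every $W_j$ has dimension $O((m+n)^3)$, so bases can be maintained by Gaussian elimination. Finally, substitute an affine parametrization of $T^{(0)}$ into a basis of $W_0$, reduce modulo the relations $x^2=x$, and check whether all results are zero. □

**Lemma 7.** *Let $\Psi$ be a function of the form (2), and let $g$ be an affine function. One can decide in polynomial time whether $\Phi(v)=\Psi(v)$ for all $v\in T_J$ with $g(v)=1$.*

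*Proof.* Let $(A,l,Q,\kappa)$ and $(A',l',Q',\kappa')$ describe $\Phi$ and $\Psi$. If $\kappa'/\kappa$ is not a power of $i$, the two functions differ everywhere on $A$. In this case we test whether $g$ vanishes on $T_J$.

Otherwise write $\kappa'/\kappa=i^{e_0+2e_1}$ with $e_0,e_1\in\{0,1\}$. At a point of $A$, the functions agree if and only if the affine equations of $A'$ hold and, over $\mathbb F_2$,

$$l+l'+e_0=0,\qquad Q+Q'+e_1+e_0l'=0.$$

Multiply each of these equations by $g$ and apply Lemma 6. □

### 4.2 Proof of Theorem 1

For equality, take $\lambda=1$ and $c=0$. For equivalence, obtain $\lambda$ and $c$ from Lemma 3. It remains to check the two conditions of Lemma 4 with $r=2$. Lemmas 6 and 7 are available for each circuit separately.

**Condition 1.** It suffices to decide, for one circuit and given $j$ and $e$, whether the coefficient of $u_j^e$ is zero. By (4), the coefficient of $u_j$ is zero if and only if $p_j$ vanishes on $T_\emptyset$. Lemma 6 decides this.

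For the other two coefficients, let $v'$ denote $v$ with $s_j$ flipped. The coefficient of $u_j^0$ is zero if and only if $\Phi(v)=-\Phi(v')$ for all admissible $v$ with $p_j=0$. For $u_j^2$, the condition is $\Phi(v)=\Phi(v')$ on the same set. This set is closed under $v\mapsto v'$, and both conditions are symmetric in $v$ and $v'$. So it suffices to check them for $v\in A$, which Lemma 7 does with $g=1+p_j$.

**Condition 2.** At $u_j=\pm1$ we have $b_{01}=0$ and $b_{p0}=\sqrt2\,u_j^p$. The functions $\prod_{j\in J}u_j^{p_j}$ on $\{\pm1\}^J$ are linearly independent, and multiplication by $u^c$ adds $c\bmod2$ to $p$. Put $\bar c=(c\bmod2,0,0)$. By (4), Condition 2 says that

$$\Phi_1(v)=\lambda\,\Phi_2(v+\bar c)$$

for all admissible $v$ with $s_j=0$ for $j\in J$. This set of labels is invariant under adding $\bar c$. We need only check labels at which at least one side is nonzero. This takes two applications of Lemma 7, one for $C_1$ and one for $C_2$. □

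## 5 Two Gadgets

### 5.1 A Chain Controlled by a Formula

Let $F$ be a CNF formula with $L\ge1$ nonempty clauses. We use a *control register* with one qubit for each variable, and a *chain register* with qubits $0,\ldots,L$. On the chain register, define

$$\gamma_k=Z_0\cdots Z_{k-1}X_k\quad(0\le k\le L),\qquad E_k=i\gamma_k\gamma_{k-1}\quad(1\le k\le L).$$

These are Pauli operators. The $\gamma_k$ anticommute pairwise, and $E_k$ commutes with all of them except $\gamma_{k-1}$ and $\gamma_k$.

For a literal $\ell$, let $Z_\ell$ be $\pm Z$ on the qubit of its variable, with the sign chosen so that the eigenvalue is $+1$ exactly when $\ell$ is true. Introduce a parameter $\theta_{k,\ell}$ for each literal $\ell$ of the $k$th clause, and put

$$V_k=\prod_{\ell\text{ in clause }k}R_{E_k}(\theta_{k,\ell})\,R_{Z_\ell E_k}(\theta_{k,\ell}),\qquad V=V_L\cdots V_1,$$

$$O=V\gamma_0V^\dagger,\qquad O'=Z_LOZ_L.$$

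Both $O$ and $O'$ are ancilla-free circuits of multiplicity four, and both square to the identity. They are block diagonal with respect to the computational basis of the control register. Denote their blocks at an assignment $x$ by $O_x$ and $O'_x$.

**Lemma 8.** *The following hold:*

1. *If $x$ does not satisfy $F$, then $O_x=O'_x$ for all $\theta$.*
2. *If $x$ satisfies $F$, and all parameters have the same sufficiently small positive value, then $O_x|0\cdots0\rangle$ and $O'_x|0\cdots0\rangle$ are not proportional.*
3. *If $x$ satisfies $F$, then $O_x=\gamma_L$ for some $\theta$.*

*Proof.* In the block of $x$, the two rotations of a false literal cancel, and those of a true literal add. So $V_k$ acts as $R_{E_k}(\varphi_k)$, where

$$\varphi_k=2\sum_{\ell\text{ in clause }k,\ \ell(x)\text{ true}}\theta_{k,\ell}.$$

By (1), conjugation by this rotation maps $\gamma_{k-1}$ to $\cos\varphi_k\,\gamma_{k-1}+\sin\varphi_k\,\gamma_k$, and fixes $\gamma_0,\ldots,\gamma_{k-2}$. Induction gives

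$$O_x=\sum_{k=0}^{L-1}\Big(\prod_{j=1}^k\sin\varphi_j\Big)\cos\varphi_{k+1}\;\gamma_k+\Big(\prod_{j=1}^L\sin\varphi_j\Big)\gamma_L.\tag{6}$$

The operator $Z_L$ anticommutes with $\gamma_L$ and commutes with the other $\gamma_k$. Hence $O'_x$ is (6) with its last term negated.

If $x$ falsifies clause $k$, then $\varphi_k=0$ and the last term vanishes. This proves Item 1.

In Item 2, all $\varphi_k$ lie in $(0,\pi/2)$, so the coefficients of $\gamma_0$ and $\gamma_L$ are both nonzero. The claim follows because the vectors $\gamma_k|0\cdots0\rangle$ are orthonormal.

For Item 3, choose one true literal in each clause, set its parameter to $\pi/4$, and set all other parameters to zero. □

We can use the chain to act nontrivially on a single basis state of the control register.

**Corollary 1.** *For every nonempty bit string $a$, one can construct an ancilla-free circuit of multiplicity eight that computes*

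$$G_a=I+|a\rangle\langle a|\otimes(W_a-I).$$

*Here $W_a$ is a unitary on the chain register. It equals $I$ at $\theta=0$, and it differs from $I$ when all parameters have the same sufficiently small positive value.*

*Proof.* Let $F$ consist of the unit clauses expressing $x=a$, and take $G_a=OO'$. Apply Lemma 8 and $O^2=I$. At $\theta=0$ we have $O=O'=\gamma_0$. □

### 5.2 An Amplitude That Counts

**Lemma 9.** *Let $B$ be a Boolean circuit with $k$ inputs and $g\ge1$ NAND gates. One can construct an ancilla-free circuit $K$ of multiplicity six on $k+2g$ qubits such that, for $a=0^{k+g}1^g$,*

$$\alpha(\theta):=\langle a|K(\theta)|0\cdots0\rangle=2^{-(k+g)}\,\mathrm{gap}(B)\prod_{e=1}^g\sin2\theta_e.$$

*Proof.* Use one *value qubit* for each input and each gate of $B$, and one *flag qubit* for each gate. Suppose gate $e$ reads the values $x_p,x_q$ and writes $x_s$. On the value qubits, consider the diagonal operator

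$$w_e=-I-Z_p-Z_q+Z_pZ_q+Z_s+Z_s.$$

Its eigenvalue on $|x\rangle$ is $4(x_px_q-x_s)$. This equals $4(-1)^{x_s}$ if $x_s=\mathrm{NAND}(x_p,x_q)$, and zero otherwise.

Let $Y_e$ act on the flag of gate $e$, and put $N_e=\exp(-i\theta_e\,w_e\otimes Y_e/2)$. This is a product of six commuting Pauli rotations with parameter $\theta_e$. On the value string $x$, it takes its flag from $|0\rangle$ to $|1\rangle$ with amplitude

$$\sin\big(2\theta_e(x_px_q-x_s)\big)=\begin{cases}(-1)^{x_s}\sin2\theta_e&\text{if gate }e\text{ is correct in }x,\\0&\text{otherwise.}\end{cases}$$

The circuit $K$ performs the following steps:

1. Apply $H$ to all value qubits.
2. For every gate $e$, apply $N_e$, followed by $Z$ on the value qubit written by $e$.
3. Apply $Z$ to the value qubit of the output of $B$.
4. Apply $H$ to all value qubits.

The $Z$ gates in Step 2 cancel the signs $(-1)^{x_s}$. Only the strings $x$ in which every gate is correct contribute to $\alpha$, and there is one such string for each input of $B$. Its contribution is $2^{-(k+g)}(-1)^{B(x)}\prod_e\sin2\theta_e$. □

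## 6 The Hardness Theorems

### 6.1 Proof of Theorem 2

Membership in coNP follows from Proposition 1. Given a CNF formula $F$, construct $O$ and $O'$. If $F$ is unsatisfiable, they are equal by Item 1 of Lemma 8. If $F$ is satisfiable, they are inequivalent by Item 2. Both circuits are ancilla-free and have multiplicity four. □

### 6.2 Proof of Theorem 3

Membership is Proposition 2. Given a Boolean circuit $B$, take $K$, $a$ and $\alpha$ from Lemma 9. We construct pairs of circuits that are equal if $\mathrm{gap}(B)=0$, and inequivalent otherwise. Different gadgets receive disjoint parameters, unless stated otherwise.

**Multiplicity six.** Let $O,O'$ be the chain circuits for the formula $x=a$, with the qubits of $K$ as the control register. Initialize all qubits to $|0\rangle$, and put

$$C_1=OK,\qquad C_2=O'K.$$

By Lemma 8, the outputs agree in every block other than that of $a$. In that block they are $\alpha\,O_a|0\cdots0\rangle$ and $\alpha\,O'_a|0\cdots0\rangle$.

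If $\mathrm{gap}(B)=0$, then $\alpha$ is identically zero and the circuits are equal. Otherwise, give all parameters the same small positive value. Then $\alpha\neq0$, and the outputs are not proportional.

**Ancilla-free circuits.** Take $G_a$ and $G_0$ from Corollary 1, where $0$ denotes the all-zero string. Let both be controlled by the qubits of $K$, and give them separate chain registers. Put

$$C_1=G_a\cdot KG_0K^\dagger,\qquad C_2=KG_0K^\dagger\cdot G_a.$$

These circuits have multiplicity 12. With $\Pi=|a\rangle\langle a|$ and $\Pi'=K|0\rangle\langle0|K^\dagger$, we get

$$C_1-C_2=(\Pi\Pi'-\Pi'\Pi)\otimes(W_a-I)\otimes(W_0-I).\tag{7}$$

The rank-one projections $\Pi$ and $\Pi'$ commute if and only if $|\alpha|\in\{0,1\}$. So $\mathrm{gap}(B)=0$ implies equality. If $\mathrm{gap}(B)\ne0$, give all parameters the same small positive value. Then $0<|\alpha|<1$, and all three factors in (7) are nonzero.

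It remains to exclude a phase in the latter case. Suppose $C_1(\theta)=\mu(\theta)C_2(\theta)$ for all $\theta$, and let $d$ be the dimension of the matrices. The function $\mu=\mathrm{tr}(C_2^\dagger C_1)/d$ is continuous. The two matrices have the same determinant, so $\mu^d=1$, and hence $\mu$ is constant. At $\theta=0$ both circuits compute the identity. Thus $\mu=1$, a contradiction.

**One parameter.** In the ancilla-free construction, identify all parameters. This preserves equality when $\mathrm{gap}(B)=0$. The proof of inequivalence needs only points at which all parameters coincide, so it applies as well. □

### 6.3 Proof of Theorem 4

Let $F$ be a CNF formula with $M$ literal occurrences, and let $O$ be its chain circuit. It has $M$ parameters and $4M$ phase gates. Put $N=\lceil(4M)^{1/\epsilon}\rceil$. Add qubits $e_1,\ldots,e_N$ and parameters $\beta_1,\ldots,\beta_N$, and define

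$$U(\beta)=\prod_{j=1}^NR_{Z_LZ_{e_j}}(\beta_j),\qquad C=U(\beta)\,O(\theta)\,U(\beta)^\dagger.$$

The circuit $C$ is ancilla-free and has multiplicity four. It has $m=M+N\le2N$ parameters.

**Case I:** $F$ is unsatisfiable.

By Lemma 8, $O$ commutes with $Z_L$, and hence with $U(\beta)$. So we may delete all phase gates carrying a $\beta_j$. This leaves $4M\le m^\epsilon$ phase gates.

**Case II:** $F$ has a satisfying assignment $x$.

Use Item 3 of Lemma 8 to fix $\theta$ with $O_x=\gamma_L$. Since $\gamma_L$ anticommutes with every $Z_LZ_{e_j}$, the block of $C$ at $x$ is $U(\beta)^2\gamma_L$.

Let $\xi=|x\rangle|0\cdots0\rangle|+\rangle^{\otimes N}$. In $C\xi$, the qubit $e_j$ is in the state $e^{i\beta_jZ}|+\rangle$. For a unitary $T$, define

$$f(T)=\big(\xi^\dagger T^\dagger X_{e_j}T\,\xi\big)_{j=1}^N\in\mathbb R^N.$$

This map is smooth and does not depend on the global phase of $T$. Moreover,

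$$f(C(\theta,\beta))=(\cos2\beta_1,\ldots,\cos2\beta_N).$$

Suppose a circuit $D$ with $k$ parameters realizes every value of $C$ up to a phase. Then the smooth map $\eta\mapsto f(D(\eta))$ from $\mathbb R^k$ to $\mathbb R^N$ covers $[-1,1]^N$. For $k<N$, the image of such a map has measure zero. Hence $\mathrm{par}(C)\ge N\ge m/2$. This proves the first part of the theorem.

Finally, $\mathrm{par}(C)=0$ holds if and only if $C$ is equivalent to the Clifford circuit $C(0)$. This condition is in $\mathrm{C_=P}$ by Proposition 2. For hardness, take $C=C_2^\dagger C_1$, where $C_1,C_2$ is the ancilla-free pair from Section 6.2. Then $C(0)=I$, so $\mathrm{par}(C)=0$ if and only if $C_1$ and $C_2$ are equivalent, that is, if and only if $\mathrm{gap}(B)=0$. □
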